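\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\XX}{\mathbb X}
\newcommand{\V}{\mathcal V}
\newcommand{\gh}{\hat g_{\mathcal V}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Exact rates for shape-regular local regression,\\ with and without a VC assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local regression estimator averages the responses over a cell containing the target point. Bettinger, Portier and Saumard showed that shape-regular cells from a VC class estimate a Lipschitz function at the minimax rate, up to a logarithmic factor. For covariate densities bounded above and below, we remove this factor and determine when the VC assumption can be dropped.

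Every partition into convex shape-regular cells of the right volume attains the pointwise rate $n^{-1/(d+2)}$, or the sup-norm rate $(\log n/n)^{1/(d+2)}$, however it depends on the responses. For convex cells chosen without the responses, we give necessary and sufficient conditions for the pointwise rate and, in the case of partitions, for the sup-norm rate. When convex cells may overlap, shape regularity guarantees the minimax rates if and only if $d\le2$. The best guarantee is then exactly $n^{-1/5}(\log n)^{3/10}$ for $d=3$ and $n^{-2/(3d+1)}$ for $d\ge4$.
\end{abstract}

\section{Introduction}

We study the estimation of a regression function $g(x)=\EE[Y\mid X=x]$, $x\in\RR^d$, from $n$ independent observations. Histograms, nearest neighbors, regression trees and prototype rules all proceed by attaching a cell $\V(x)$ to the point $x$ and averaging the responses observed in it \cite{GKKW02}. For Lipschitz $g$, the minimax rates at a point and in sup-norm are, respectively \cite{Sto82,Tsy09},
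\[
r_n=n^{-1/(d+2)}\qquad\text{and}\qquad \rho_n=(\log n/n)^{1/(d+2)}.
\]

The analysis is delicate when the cells are fitted to the responses that they average, as in CART \cite{BFOS84}. Consistency conditions were given in \cite{Nob96}, and pointwise failures of CART in \cite{CKT22}. Uniform deviation bounds for leaf averages \cite{WW15} and recent pointwise rates for CART \cite{XCT26} carry logarithmic factors. For oblique trees, bounds on the integrated error are obtained in \cite{CCK22}.

The closest work is that of Bettinger, Portier and Saumard \cite{BPS25}, who call a cell shape-regular if its volume is comparable to the $d$-th power of its diameter. Their main result, Theorem 12, bounds the error by a multiple of $(\log((n+1)^v/\delta)/n)^{1/(d+2)}$ for shape-regular cells of suitable volume in a class of VC dimension $v$. Their Proposition 10 shows that the condition is needed for a rectangle at a corner of the domain, chosen independently of the sample. The later version \cite{BPS26a} keeps the VC assumption and the logarithm, and again establishes necessity by an example. The companion paper \cite{BPS26b} has pointwise bounds with no logarithm of $n$, for partitions that do not depend on the responses.

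The cells of all the methods above are convex, but convex sets have infinite VC dimension when $d\ge2$. It is therefore natural to ask whether, for convex cells, shape regularity at the right scale is equivalent to exact minimax optimality. We answer this question in both directions. The table gives the error guaranteed by shape regularity, for cells depending arbitrarily on the data and with their size tuned to the loss.

\begin{center}
\begin{tabular}{llll}
\toprule
Cells & Pointwise & Sup-norm & \\
\midrule
VC class, any $d$ & $r_n$ & $\rho_n$ & Theorem \ref{th:vc}\\
convex partition, any $d$ & $r_n$ & $\rho_n$ & Theorem \ref{th:part}\\
convex, $d\le2$ & $r_n$ & $\rho_n$ & Theorem \ref{th:over}\\
convex, $d=3$ & $n^{-1/5}(\log n)^{3/10}$ & $n^{-1/5}(\log n)^{3/10}$ & Theorem \ref{th:over}\\
convex, $d\ge4$ & $n^{-2/(3d+1)}$ & $n^{-2/(3d+1)}$ & Theorem \ref{th:over}\\
\bottomrule
\end{tabular}
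\end{center}

No entry can be improved: the first three rows are minimax, and we construct estimators attaining the last two. In the other direction, Theorem \ref{th:nec} shows that shape regularity is necessary at every point, with no logarithmic slack, for all convex cells chosen without the responses. It also gives the exact criterion for partitions in sup-norm. Necessity fails once the responses may be used. In the upper bounds for response-dependent cells, we do not optimize the dependence of the constants on the shape parameter.

Several of our tools are borrowed. Localizing a VC class to remove a logarithm goes back to \cite{Ale87,GK06}, and counting the neighbors of a fat set by volume is a standard device of computational geometry. The order of the empirical process indexed by convex sets is known for $d=2$ \cite{Bol78} and for $d\ge4$ \cite{Dud82,KDR19,Han21}. For $d=3$, \cite{Dud82} shows that it exceeds $\sqrt n$ by an unbounded factor, and entropy integrals bound this factor by $\log n$. We need its exact value, $(\log n)^{3/4}$. The exponent is that of the Leighton--Shor matching theorem \cite{LS89}. Our proof adapts the ellipsoid argument and the multiscale construction used for that theorem and its extensions \cite{Tal94,Tal14}, together with the parallel-surface idea of \cite{Dud74,Bro76}. We do not know whether this three-dimensional estimate has been recorded for convex sets, so we prove it in full.

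Section \ref{s2} sets the framework and Section \ref{s3} treats VC classes. Section \ref{s4} contains the results on convex cells. Sections \ref{s5} and \ref{s6} apply them to data-dependent maps and to purely random trees. The proofs and auxiliary results come last.

\section{Mathematical background}\label{s2}

\subsection{Regression set-up}

Let $X$ have law $P^X$ with support $S_X\subset\RR^d$, and let $\varepsilon=Y-g(X)$. Three assumptions are in force throughout.
\begin{itemize}
\item[(D)] The pairs $(X_i,Y_i)$, $1\le i\le n$, are independent copies of $(X,Y)$.
\item[(E)] For all $t\in\RR$, $\EE[e^{t\varepsilon}\mid X]\le e^{t^2\sigma^2/2}$.
\item[(L)] The function $g$ is $L$-Lipschitz on $S_X$ for the Euclidean norm.
\end{itemize}
From Section \ref{s4} on we also assume (X) below. The lower bounds use (G).
\begin{itemize}
\item[(X)] $S_X=[0,1]^d$ and $X$ has a density with $0<b\le f_X\le M$.
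\item[(G)] $\varepsilon\sim\mathcal N(0,\sigma^2)$ is independent of $X$, and $\sigma,L>0$.
\end{itemize}
We write $\lambda$ for Lebesgue measure, $B(x,r)$ for closed balls, $\XX=\{X_1,\dots,X_n\}$, and
\[
N(A)=\sum_{i=1}^n\mathbf 1_A(X_i),\qquad W(A)=\sum_{i=1}^n\varepsilon_i\mathbf 1_A(X_i),\qquad \varepsilon_i=Y_i-g(X_i).
\]
Unless stated otherwise, $c$ and $C$ are positive constants that may change from line to line and depend only on $d,b,M$ and the shape parameter $\gamma$ below. We adopt the usual measurability conventions for suprema over classes of sets.

\subsection{Local regression maps}

We use the terminology of \cite{BPS25}.

\begin{definition}
A local map assigns to each $x\in S_X$ a Borel set $\V(x)\subset S_X$ of positive volume containing $x$, called a cell. The estimator $\gh(x)$ is the average of the $Y_i$ with $X_i\in\V(x)$, and is $0$ if there are none. The shape ratio of a set $A$ is $\gamma(A)=\diam(A)^d/\lambda(A)\ge1$, and $A$ is $\gamma$-shape-regular ($\gamma$-SR) if $\gamma(A)\le\gamma$.
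\end{definition}

The map is a \emph{convex partition} if its cells are convex and form a finite partition of $S_X$. It is \emph{response-independent} if it is a function of $X_1,\dots,X_n$ and of a variable $U$ independent of the sample. Whenever $N(\V(x))\ge1$,
\begin{equation}\label{eq:bv}
|\gh(x)-g(x)|\le\frac{|W(\V(x))|}{N(\V(x))}+L\diam(\V(x)).
\end{equation}
Our deviation bounds hold on events that do not depend on the local map. The map may therefore be any function of the data.

\section{A localized deviation bound for local map estimators}\label{s3}

A small cell containing $x$ lies in a small ball around $x$. The relevant complexity is that of the class inside this ball.

\begin{theorem}\label{th:vc}
Let $\mathcal A$ have VC dimension at most $v\ge1$, and let $h>0$, $p\in(0,1]$, $\delta\in(0,1)$. Consider the local maps whose cells belong to $\mathcal A$, have diameter at most $h$ and have $P^X$-measure at least $p$. Fix $x\in S_X$ and set
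\[
\Theta=\max\{1,P^X(B(x,3h))/p\},\qquad \kappa=v\log(e\Theta)+\log(2/\delta).
\]
There is a universal $C$ such that, if $np\ge C\kappa$, then with probability at least $1-\delta$ all these maps satisfy
\[
|\gh(x)-g(x)|\le C\sigma\sqrt{\frac{\kappa}{np}}+Lh .
\]
The same holds for $\|\gh-g\|_\infty$ if, in the definition of $\kappa$, we replace $\Theta$ by its supremum over $x$ and $\delta$ by $p\delta$.
\end{theorem}

Since $\Theta\le1/p\le n$, the order of $\kappa$ never exceeds that of the term $\log((n+1)^v/\delta)$ in \cite{BPS25}. Under (X), for $\gamma$-SR cells of comparable volumes, $\Theta$ is bounded. The pointwise error, after tuning the volume, is then of order $((v+\log(1/\delta))/n)^{1/(d+2)}$.

\section{Shape regularity}\label{s4}

\subsection{Sufficiency for convex partitions}

For convex partitions, no complexity assumption is needed. The reason is that a cell has few neighbors when these are shape-regular and not too small, and each neighbor accounts for at most one facet.

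\begin{theorem}\label{th:part}
Let $\gamma\ge1$, $w\in(0,1]$ and $\delta\in(0,1)$ satisfy $nw\ge C\log(2/\delta)$, and fix $x\in S_X$. With probability at least $1-\delta$, every convex partition into $\gamma$-SR cells of volume at least $w$ satisfies
\[
|\gh(x)-g(x)|\le C\sigma\sqrt{\frac{\log(2/\delta)}{nw}}+L\diam(\V(x)).
\]
If $\log(2/\delta)$ is replaced by $\log(2/(w\delta))$ in the hypothesis and in the bound, the bound holds for all $x$ simultaneously. This second statement does not use the upper bound $M$ on the density.
\end{theorem}

The cells may have very different sizes. When they have comparable sizes, we obtain the minimax rates in every moment.

\begin{corollary}\label{cor:rates}
Let $\V_n$ be data-dependent local maps with $\gamma$-SR cells whose volumes lie in $[w_n,Kw_n]$. Suppose that they are convex partitions, or that their cells belong to a fixed VC class. Then, for every $q\ge1$,
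\begin{align*}
\sup_{x\in S_X}\EE|\hat g_{\V_n}(x)-g(x)|^q&=O(r_n^q)&&\text{if }w_n\asymp r_n^d,\\
\EE\|\hat g_{\V_n}-g\|_\infty^q&=O(\rho_n^q)&&\text{if }w_n\asymp\rho_n^d,
\end{align*}
uniformly over $L$-Lipschitz functions $g$ bounded by a fixed constant.
\end{corollary}

By Fubini's theorem, the integrated $L_q$-error also has order $r_n$ in the first case. Convexity cannot simply be omitted from Theorem \ref{th:part}. One could otherwise halve each cube of a grid and reassign its sample points to the two halves according to the size of their responses. The cells would remain shape-regular, and the estimator would be inconsistent under (G).

\subsection{Necessity}

Call a sequence $\V_n$ \emph{optimal at $x$} if
\[
\lim_{t\to\infty}\limsup_{n\to\infty}\sup_g\PP_g\big(|\hat g_{\V_n}(x)-g(x)|>tr_n\big)=0,
\]
where $g$ ranges over the $L$-Lipschitz functions. Call it \emph{uniformly optimal} if the same holds for $\|\hat g_{\V_n}-g\|_\infty$, with $\rho_n$ in place of $r_n$.

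\begin{theorem}\label{th:nec}
Assume (G). Let $\V_n$ be response-independent with convex cells, and let $\mathcal F_n=\sigma(X_1,\dots,X_n,U)$.
\begin{itemize}
\item[(i)] For $n\ge C$, with probability at least $1-1/n$, for every $x$ whose cell $A=\V_n(x)$ satisfies $n\lambda(A)\ge C\log n$,
\[
\sup_g\EE_g\big[(\hat g_{\V_n}(x)-g(x))^2\mid\mathcal F_n\big]^{1/2}\asymp L\diam(A)+\frac{\sigma}{\sqrt{n\lambda(A)}}\ge\Big(\frac{L^d\sigma^2\gamma(A)}n\Big)^{1/(d+2)},
\]
with constants depending only on $d,b,M$.
\item[(ii)] The sequence is optimal at $x$ if and only if $\gamma(\V_n(x))$, $\lambda(\V_n(x))/r_n^d$ and $r_n^d/\lambda(\V_n(x))$ are bounded in probability.
\item[(iii)] Suppose that $\V_n$ is a convex partition, and let
\[
T_n=\min\Big\{t>0:\ \sum_{A\in\V_n}n^{-t\lambda(A)/\rho_n^d}\le\tfrac12\Big\}.
\]
The sequence is uniformly optimal if and only if $T_n$ and $\max_{A\in\V_n}\diam(A)/\rho_n$ are bounded in probability.
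\end{itemize}
\end{theorem}

The ``if'' part of (ii) is essentially in \cite{BPS26b}. Part (iii) specifies in what sense shape regularity is necessary in sup-norm. If both quantities in (iii) are at most $t$, then at most $\frac12n^{t^{d+1}/\Gamma}$ cells have shape ratio $\Gamma$ or more. Thus, for each $a>0$, all but $n^a$ cells have bounded shape ratio, and every cell has ratio $O(\log n)$. Exceptions do occur for $d\ge2$. In a grid of mesh of order $\rho_n$, one may cut a slab of relative thickness $1/\log n$ from one cube and still satisfy (iii).

Response-independence cannot be removed from (ii) when $d\ge2$. Let $\tilde g(x)$ be a rate-optimal estimate, and let $Y_i$ be the response closest to it. Take for $\V(x)$ an arbitrarily thin convex neighborhood in $S_X$ of the segment $[x,X_i]$, containing no other sample point. Then
\[
|\gh(x)-g(x)|\le2|\tilde g(x)-g(x)|+\min_j|Y_j-g(x)|,
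\]
and the last term is $O_\PP(1/n)$ under (G).

\subsection{Overlapping convex cells}

Let $\mathcal C(h,\gamma)$ be the set of local maps whose cells are convex, with diameter at most $h$ and volume at least $h^d/\gamma$. Define
\[
\Phi_d(m)=\begin{cases}m^{-1/2},&d\le2,\\ m^{-1/2}(\log m)^{3/4},&d=3,\\ m^{-2/(d+1)},&d\ge4.\end{cases}
\]

\begin{theorem}\label{th:over}
Let $h\le1/2$, $m=nh^d\ge C$ and $x\in S_X$.
\begin{itemize}
\item[(i)] Let $\delta\in(0,1)$ satisfy $\log(2/\delta)\le\sqrt m$. With probability at least $1-\delta$, every $\V\in\mathcal C(h,\gamma)$ satisfies
\[
|\gh(x)-g(x)|\le Lh+C\sigma\Big(\Phi_d(m)+\sqrt{\log(2/\delta)/m}\Big).
\]
The same holds for $\|\gh-g\|_\infty$ with $\log(2/(h^d\delta))$ in place of $\log(2/\delta)$.
\item[(ii)] Assume (G), and let $\gamma\ge2d^{d/2}$ and $g=L\|\cdot-x\|$. There is a data-dependent $\V\in\mathcal C(h,\gamma)$ such that
\[
\PP\Big(|\gh(x)-g(x)|\ge c\big(Lh+\sigma\Phi_d(m)\big)\Big)\ge\tfrac13 .
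\]
There is also a deterministic $\V\in\mathcal C(h,\gamma)$ for which this holds with $\|\gh-g\|_\infty$ in place of the pointwise error.
\end{itemize}
\end{theorem}

Optimizing over $h$ gives the last three rows of the table. In particular, Theorem 12 of \cite{BPS25} remains true under (X), up to constants, with ``convex'' in place of ``VC'' when $d\le2$. It becomes false for every $d\ge3$, even for deterministic maps.

\section{Data-dependent local regression maps}\label{s5}

\subsection{CART-like and oblique trees}

The leaves of a tree with hyperplane splits form a convex partition. The next result therefore covers all split directions, cost functions, stopping rules and pruning rules that produce shape-regular leaves.

\begin{corollary}\label{cor:tree}
Let $x\in S_X$, $\delta\in(0,1)$, $n\ge C$ and $k\ge C\log(n/\delta)$. With probability at least $1-\delta-1/n$, every convex partition whose cells are $\gamma$-SR and contain at least $k$ sample points satisfies
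\[
|\gh(x)-g(x)|\le C\sigma\sqrt{\frac{\log(2/\delta)}k}+CL\Big(\frac{N(\V(x))}n\Big)^{1/d}.
\]
\end{corollary}

The CART-like algorithm of \cite{BPS25} aims at rectangular shape-regular leaves holding between $k$ and $2k$ points. For such leaves and $k\asymp n^{2/(d+2)}$, the pointwise error has order $r_n$, with no logarithm.

\subsection{Prototype rules}

Let the prototypes be any points of $S_X$ at mutual distances at least $\eta$, where $\eta\le1$, such that every point of $S_X$ is within $2\eta$ of one of them. With ties broken by index, their Voronoi cells are convex, with diameter at most $4\eta$ and volume at least $c\eta^d$. Corollary \ref{cor:rates} gives the two minimax rates for $\eta\asymp r_n$ and $\eta\asymp\rho_n$. This covers OptiNet whenever its candidate points are $\eta$-dense. In contrast with \cite{BPS25,BPS26b}, the prototypes may be fitted to the responses.

\section{Purely random trees}\label{s6}

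Consider a tree in which each split chooses a coordinate uniformly at random and a relative position from a fixed law on $(0,1)$. All choices are independent of each other and of the sample. Centered and uniform trees are of this type.

\begin{corollary}\label{cor:prt}
Let $d\ge2$ and $x\in S_X$. Then $\gamma(\V(x))\to\infty$ in probability as the depth tends to infinity. Under (G), no sequence of depths makes the estimator optimal at $x$.
\end{corollary}

In \cite{BPS26b}, shape regularity is shown to fail with probability bounded below. For uniform trees, that result concerns a cell following a prescribed path rather than the cell containing $x$.

\section*{Mathematical proofs}

The published results (F1)--(F6) and Lemmas \ref{lem:loc}--\ref{lem:nets} used below are in Section \ref{s7}.

\subsection*{Proof of Theorem \ref{th:vc}}

The cell of $x$ is contained in $B(x,3h)$, so the first claim follows from Lemma \ref{lem:loc} and \eqref{eq:bv}. If an admissible map exists, then $P^X(B(z,h))\ge p$ for every $z\in S_X$. A maximal set of points of $S_X$ at mutual distances greater than $2h$ thus has at most $1/p$ elements. Every cell lies in $B(z,3h)$ for one of these points $z$. Apply Lemma \ref{lem:loc} to each of these balls at level $p\delta$. \qed

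\subsection*{Proof of Theorem \ref{th:part}}

Put $h_0=w^{1/d}$, so that every cell has diameter at least $h_0$. Fix an admissible partition and a cell $A$. Call another cell $A'$ a \emph{neighbor} of $A$ if $\bar A\cap\bar A'\ne\emptyset$.

\medskip\noindent\emph{Step 1: the number $k$ of neighbors is at most $C\gamma(\diam(A)/h_0)^{d-1}$.}
For a neighbor $A'$, shrink $\bar A'$ about a point of $\bar A\cap\bar A'$ until its diameter is $h_0$. The resulting set lies in $\bar A'$ by convexity, is within distance $h_0$ of $\bar A$, and has volume at least $h_0^d/\gamma$. The interiors of these sets are disjoint from each other and from $\bar A$. By (F4), their total volume is at most $Ch_0\diam(A)^{d-1}$, which proves the claim.

\medskip\noindent\emph{Step 2: $\bar A$ is the intersection of $S_X$ with $k$ half-spaces.}
For each neighbor $A'$, choose a closed half-space $H_{A'}\supset A$ whose interior misses $A'$. Let $\Pi$ be the intersection of $S_X$ with these half-spaces. Then $\bar A\subset\Pi$.

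If the inclusion were strict, there would be a point $y\in\inte\Pi\setminus\bar A$. Take $a\in\inte A$. The segment $[a,y]$ lies in $\inte\Pi$ and leaves $\bar A$ at some point $y_0$. As the partition is finite, some cell $A'\ne A$ contains a sequence of points of the segment converging to $y_0$. This cell is a neighbor and meets $\inte H_{A'}$, a contradiction.

\medskip\noindent\emph{Step 3: sample points on the boundary.}
Let $A_0$ be the convex hull of $A\cap\XX$ and $a+\frac12(\bar A-a)$. It is a compact subset of $A$. For each neighbor $A'$, the convex hull of $A'\cap\XX$ is compact and disjoint from $A_0$. Hence some closed half-space contains $A_0$ and misses $A'\cap\XX$. Intersect $\bar A$ with these $k$ further half-spaces, and call the result $A^*$. Every point of $\bar A\setminus A$ belongs to a neighbor, so
\[
A^*\cap\XX=A\cap\XX,\qquad A^*\subset\bar A,\qquad \lambda(A^*)\ge2^{-d}\lambda(A).
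\]

\medskip\noindent\emph{Step 4: union over scales.}
Fix $z\in S_X$. Suppose that $A$ meets $B(z,h_0)$ and that $2^jh_0\le\diam(A)<2^{j+1}h_0$, where $j\ge0$. By Steps 1--3 and (F3), $A^*$ belongs to a deterministic class of VC dimension
\[
v_j\le C(j+1)2^{j(d-1)}\le C2^{jd}.
\]
Moreover $A^*\subset B_j:=B(z,3\cdot2^jh_0)$ and $P^X(A^*)\ge p_j:=b2^{(j-1)d}w/\gamma$, while $P^X(B_j)\le Cp_j$.

Apply Lemma \ref{lem:loc} for each $j$, at level $2^{-j-1}\delta$. The corresponding parameter satisfies $\kappa_j\le C2^{jd}\log(2/\delta)$, so that $\kappa_j/(np_j)\le C\log(2/\delta)/(nw)$. The hypothesis of the lemma therefore holds for all $j$. With probability at least $1-\delta$, every cell $A$ meeting $B(z,h_0)$, in every admissible partition, satisfies $N(A)\ge1$ and
\[
\frac{|W(A)|}{N(A)}=\frac{|W(A^*)|}{N(A^*)}\le C\sigma\sqrt{\frac{\log(2/\delta)}{nw}}.
\]
Taking $z=x$ and using \eqref{eq:bv} proves the first claim.

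For the second, cover $S_X$ by $C/w$ balls of radius $h_0$ and use level $w\delta/C$ for each. Here the trivial bound $P^X(B_j)\le1\le(C/w)p_j$ suffices, since it gives $\kappa_j\le C2^{jd}\log(2/(w\delta))$. \qed

\subsection*{Proof of Corollary \ref{cor:rates}}

All diameters are $O(w_n^{1/d})$. For $1\le u\le cnw_n$, Theorem \ref{th:vc} or \ref{th:part} bounds the pointwise error by a multiple of $w_n^{1/d}+\sqrt{u/(nw_n)}$, with probability at least $1-2e^{-u}$. The same holds for the sup-norm error with $u+\log(1/w_n)$ under the square root. We integrate these tails.

The remaining event has probability at most $2e^{-cnw_n}$, where $nw_n$ grows like a power of $n$. The error never exceeds $2\|g\|_\infty+\max_i|\varepsilon_i|$, whose $L_{2q}$-norm is $O(\sqrt{\log n})$. By the Cauchy--Schwarz inequality, this event contributes a negligible amount. \qed

\subsection*{Proof of Theorem \ref{th:nec}}

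We work on the event $\Omega_n\in\mathcal F_n$ of Lemma \ref{lem:count}. Given $\mathcal F_n$, if $A=\V_n(x)$ contains sample points, the error at $x$ has the law of
\[
\beta+\frac{\sigma Z}{\sqrt{N(A)}},\qquad \beta=\frac1{N(A)}\sum_{X_i\in A}(g(X_i)-g(x)),\qquad Z\sim\mathcal N(0,1).
\]

\emph{Proof of (i).} We have $N(A)\asymp n\lambda(A)$ and $|\beta|\le L\diam(A)$. For $g_0=1+L\|\cdot-x\|$, Lemma \ref{lem:count} gives $\beta\ge cL\diam(A)$. This proves the two-sided estimate. The last inequality is $s+t\ge(s^dt^2)^{1/(d+2)}$.

\medskip
In the rest of the proof, constants may also depend on $L$ and $\sigma$. The law of $\V_n$ does not depend on $g$.

\medskip
\emph{Proof of (ii).} Since $nr_n^{d+2}=1$, the stated condition is equivalent to
\[
R_n:=\diam(A)+(n\lambda(A))^{-1/2}=O_\PP(r_n).
\]
If it holds, then $n\lambda(A)\ge C\log n$ with probability tending to one, and (i) gives optimality.

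Conversely, take $g=g_0$. If $N(A)=0$, the absolute error is $1$. Otherwise it is at least $\beta+\sigma/\sqrt{N(A)}$ with conditional probability $\PP(Z\ge1)>1/7$. This quantity is at least $cR_n$ when $n\lambda(A)\ge C\log n$. In the opposite case it is at least $c/\sqrt{\log n}$, because $\beta\ge0$ and $N(A)\le C\log n$. For fixed $t$ and large $n$, we obtain
\[
\PP(R_n>tr_n)\le7\,\PP_{g_0}\big(|\hat g_{\V_n}(x)-g_0(x)|>ctr_n\big)+1/n .
\]

\emph{Proof of (iii).} Let $\Sigma(t)=\sum_A\exp(-tn\rho_n^2\lambda(A))$, which is the sum defining $T_n$.

Suppose that $T_n\le t$ and that all diameters are at most $t\rho_n$. Every term of $\Sigma(t)$ is at most $1/2$, so $n\lambda(A)\ge\log(2)/(t\rho_n^2)\ge C\log n$ for large $n$. Hence $N(A)\ge cn\lambda(A)$ for all cells. Whenever $cs^2\ge t$,
\[
\PP\Big(\max_A\frac{|W(A)|}{N(A)}>s\rho_n\ \Big|\ \mathcal F_n\Big)\le2\Sigma(cs^2)\le2\Sigma(t)^{cs^2/t}\le2^{1-cs^2/t}.
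\]
Together with \eqref{eq:bv}, this proves sufficiency.

For necessity, first take $g_j(y)=Ly_j$, $1\le j\le d$. The estimator is constant on each cell, so its sup-norm error is at least $L/2$ times the width of any cell along coordinate $j$. Consequently,
\[
\PP\big(\max_A\diam(A)>t\rho_n\big)\le\sum_{j=1}^d\PP_{g_j}\big(\|\hat g_{\V_n}-g_j\|_\infty>Lt\rho_n/(2\sqrt d)\big).
\]
Next take $g\equiv1$. Given $\mathcal F_n$, the errors on different cells are independent. We use $\PP(|Z|>z)\ge ce^{-z^2}$, the bound $N(A)\le C(n\lambda(A)+\log n)$, and $\rho_n^2\log n\to0$. For fixed $s$ and large $n$, the absolute error on $A$ exceeds $s\rho_n$ with conditional probability at least $c\exp(-Cs^2n\rho_n^2\lambda(A))$. Here $c$ and $C$ do not depend on $s$, and the bound also covers cells without sample points, where the absolute error is $1$. Therefore
\[
\PP\big(\|\hat g_{\V_n}-1\|_\infty>s\rho_n\mid\mathcal F_n\big)\ge1-e^{-c\Sigma(Cs^2)}.
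\]
On $\{T_n>Cs^2\}$ the right side is at least $1-e^{-c/2}$. Uniform optimality thus forces $T_n=O_\PP(1)$. \qed

\subsection*{Proof of Theorem \ref{th:over}}

The upper and lower bounds on the noise term are given in two propositions.

\begin{proposition}\label{prop:up}
Let $d\ge2$, $m=nh^d\ge2$ and $1\le u\le2\sqrt m$, and let $B$ be a ball of radius $2h$. With probability at least $1-Ce^{-u}$, every convex $K\subset B$ satisfies
\[
|W(K)|\le C\sigma\big(m\Phi_d(m)+\sqrt{mu}\big).
\]
\end{proposition}

\begin{proof}
Rescale $B$ to the unit ball, so that $nP^X(A)\le Cm\lambda(A)$ for all $A$. We may assume that $K$ is nonempty and compact, by replacing it with the convex hull of $K\cap\XX$.

By (E), for $|t|\sigma\le1$,
\[
\EE e^{t(W(A)-W(A'))}\le\exp\big(nP^X(A\triangle A')t^2\sigma^2\big).
\]
Also $\EE[e^{|\varepsilon|/\sigma}\mid X]\le4$. By Chernoff's method, for fixed sets $A,A'$ and $s>0$, each of the following holds with probability at least $1-2e^{-s}$:
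\begin{equation}\label{eq:bern}
|W(A)-W(A')|\le C\sigma\big(\sqrt{m\lambda(A\triangle A')s}+s\big),\qquad
\sum_{X_i\in A}|\varepsilon_i|\le C\sigma\big(m\lambda(A)+s\big).
\end{equation}

Let $J=\lceil\log_2(m)/(d+1)\rceil$. For $0\le j\le J$, let $\mathcal K_j$ be a $4^{-j}$-net for the Hausdorff distance, given by (F5). When $d=3$, add to it the family $\mathcal N_j$ of Lemma \ref{lem:nets}. In all cases $\log|\mathcal K_j|\le C2^{j(d-1)}$.

For $j<J$, let $K_j\in\mathcal K_j$ minimize $\lambda(K\triangle K_j)$. Let $K_J\in\mathcal K_J$ be within Hausdorff distance $4^{-J}$ of $K$. Put $e_j=4^j\lambda(K\triangle K_j)$, $K_{-1}=\emptyset$ and $e_{-1}=1$. By (F4), $e_j\le C$. When $d=3$, Lemma \ref{lem:nets} also gives $\sum_{j\le J}e_j^2\le C$. Finally, $K\triangle K_J$ lies in the $4^{-J}$-neighborhood of $\partial K_J$, which has volume at most $C4^{-J}$.

Set $u_j=u+C2^{j(d-1)}$. Apply the first bound of \eqref{eq:bern}, with $s=u_j$, to all pairs in $\mathcal K_{j-1}\times\mathcal K_j$, where $\mathcal K_{-1}=\{\emptyset\}$. Apply the second, with $s=u_J$, to the boundary neighborhoods of all members of $\mathcal K_J$. Outside an event of probability $Ce^{-u}$, every $K$ satisfies
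\begin{align*}
\frac{|W(K)|}{C\sigma}&\le\sum_{j=0}^J\Big(\sqrt{m4^{-j}(e_{j-1}+e_j)u_j}+u_j\Big)+m4^{-J}\\
&\le C\Big(\sqrt m\sum_{j=0}^J2^{j(d-3)/2}\sqrt{e_{j-1}+e_j}+\sqrt{mu}+Ju+m^{(d-1)/(d+1)}\Big).
\end{align*}
Here $Ju\le C\sqrt{mu}$ and $m^{(d-1)/(d+1)}\le Cm\Phi_d(m)$. The remaining sum over $j$ is bounded when $d=2$, and is at most $Cm^{(d-3)/(2d+2)}$ when $d\ge4$. When $d=3$, H\"older's inequality bounds it by $CJ^{3/4}(1+\sum_je_j^2)^{1/4}\le CJ^{3/4}$.
\end{proof}

\begin{proposition}\label{prop:low}
Assume (G), $d\ge3$ and $m=nh^d\ge C$. Let $Q_0\subset S_X$ be a cube of side $h/\sqrt d$, identified with $[0,1]^d$. There is a finite deterministic family $\mathcal H$ of convex subsets of $Q_0$, all containing $[0,1]^{d-1}\times[0,1/2]$, such that with probability at least $0.9$,
\[
\max_{K\in\mathcal H}W(K)\ge c\sigma m\Phi_d(m).
\]
\end{proposition}

\begin{proof}
In these coordinates, $nP^X(A)\asymp m\lambda(A)$ for $A\subset Q_0$. Put $D=d-1$ and $\theta=1/(2D)$. For a smooth function $F$ on $[0,1]^D$, let
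\[
K_F=\big\{(u,y)\in[0,1]^D\times[0,1]:\ y\le\tfrac34-\tfrac\theta2\|u\|^2+F(u)\big\}.
\]
Suppose that $0\le F\le1/4$ and $\|\nabla^2F\|\le\theta$, in Frobenius norm. Then $K_F$ is convex and contains the lower half of $Q_0$. For two such functions, $\lambda(K_F\triangle K_{F'})=\int|F-F'|$.

\medskip\noindent\emph{Step 1: a tree of perturbations.}
Fix a nonzero smooth function $0\le\varphi\le1$, compactly supported in $(0,1)^D$, whose Hessian is bounded by $1$ and $1$-Lipschitz. For a cube $Q=u_Q+[0,s]^D$, let $\varphi_Q(u)=s^2\varphi((u-u_Q)/s)$. Take integers $J\ge1$, $R\ge2$ and $1/s_1\ge4$, to be chosen later, and set
\[
s_k=s_1R^{1-k},\qquad q_k=\lceil s_k^{-D}/2\rceil\ge8,\qquad \eta=c_1/\sqrt J,
\]
where $c_1$ is small and depends only on $d$. The Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsy09} provides at least $2^{q_k/8}$ words in $\{0,1\}^{q_k}$ at mutual Hamming distances at least $q_k/8$.

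The root of the tree is $F=0$. Given a node $F$ at depth $k-1<J$, call a cube of the grid of mesh $s_k$ \emph{free} if $\|\nabla^2F\|\le\theta/2$ on it. Select $q_k$ free cubes. The children of $F$ are the functions $F+\eta\sum_Q\omega_Q\varphi_Q$, where the sum is over the selected cubes and $\omega$ ranges over the words. If $c_1\le\theta/2$, induction shows that all nodes satisfy $\|\nabla^2F\|\le\theta$. They also satisfy $0\le F\le\eta\sum_ks_k^2\le1/4$.

We must check that at least half of the cubes are free. Write $F=\sum_{j<k}G_j$, where $G_j$ is the increment at depth $j$. The Hessian of $G_j$ is bounded by $\eta$, is $(\eta/s_j)$-Lipschitz, and integrates to zero on each grid cube of side $s_j$. For $i<j$, this yields
\[
\Big|\int\langle\nabla^2G_i,\nabla^2G_j\rangle\Big|\le\sqrt D\,\eta^2R^{i-j},
\qquad\text{hence}\qquad
\int\|\nabla^2F\|^2\le(1+2\sqrt D)c_1^2 .
\]
On a cube of side $s_k$, the oscillation of $\nabla^2F$ is at most $\sqrt D\,\eta\sum_{j<k}s_k/s_j\le\sqrt D\,c_1$, which is at most $\theta/4$ for small $c_1$. Thus $\|\nabla^2F\|>\theta/4$ throughout any cube that is not free. By Markov's inequality, such cubes have total volume at most $1/2$ if $c_1$ is small enough.

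Let $\mathcal H$ consist of the sets $K_F$ with $F$ at depth $J$.

\medskip\noindent\emph{Step 2: empirical distances.}
The constants in this step do not depend on $R$. Two siblings at depth $k$ satisfy $\int|F-F'|\ge c\eta s_k^2$. If $F'$ descends from a node $F$ at depth $k$, then $0\le F'-F\le2\eta s_k^2/R^2$. All the sets $K_{F'}\triangle K_F$ therefore lie in a single layer $\Lambda_F\subset Q_0$ of volume at most $2\eta s_k^2/R^2$.

The tree has at most $\exp(Cs_J^{-D})$ nodes. Suppose that
\begin{equation}\label{eq:cond}
m\eta s_J^{d+1}\ge C_1R^2
\end{equation}
for a large constant $C_1$. Chernoff's bounds and a union bound show that, with probability at least $0.99$, we have $N(Q_0)\le Cm$ and, for all $k$ and all siblings $F,F'$ at depth $k$,
\[
N(K_F\triangle K_{F'})\ge cm\eta s_k^2,\qquad N(\Lambda_F)\le Cm\eta s_k^2/R^2 .
\]

\medskip\noindent\emph{Step 3: the Gaussian lower bound.}
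Condition on covariates in this event. The process $W$ is Gaussian, with canonical distance $\sigma\sqrt{N(K\triangle K')}$. For a node $F$, let $E(F)$ be the conditional expectation of the maximum of $W(K_{F'})$ over the leaves $F'$ below $F$. It is zero at a leaf. For $F$ at depth $k-1$, (F6) gives
\[
E(F)\ge\sigma\sqrt{m\eta}\,s_k\,(c-C/R)\,s_k^{-D/2}+\min_{F'\text{ child of }F}E(F').
\]
Fix $R$ so that $C/R\le c/2$. Iterating,
\[
E(0)\ge c\sigma\sqrt{m\eta}\sum_{k=1}^Js_k^{(3-d)/2}.
\]

If $d=3$, take $s_1=1/4$ and let $J$ be the largest integer with $s_J^4\ge m^{-1/2}$. Then $J\asymp\log m$, condition \eqref{eq:cond} holds for large $m$, and $E(0)\ge c\sigma\sqrt m\,J^{3/4}$.

If $d\ge4$, take $J=1$ and $1/s_1=\lfloor c_2m^{1/(d+1)}\rfloor$, with $c_2$ small enough for \eqref{eq:cond}. Then $E(0)\ge c\sigma m^{(d-1)/(d+1)}$.

In both cases $E(0)\ge c\sigma m\Phi_d(m)$. Each $W(K)$ has conditional variance at most $C\sigma^2m$, and $\sqrt m=o(m\Phi_d(m))$. Gaussian concentration of the maximum completes the proof.
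\end{proof}

We now prove part (i) of the theorem. For $d=1$ the cells are intervals and Theorem \ref{th:vc} applies. Let $d\ge2$ and fix $z\in S_X$. A cell meeting $B(z,h)$ lies in $B(z,2h)$. By (F4), it contains an ellipsoid of $P^X$-measure at least $ch^d$. Lemma \ref{lem:loc}, applied to ellipsoids, shows that all such cells contain at least $cm$ sample points, with probability at least $1-\delta/2$. Proposition \ref{prop:up} with $u=\log(2/\delta)+C$, together with \eqref{eq:bv}, then gives the bound simultaneously for all $x\in B(z,h)\cap S_X$. The sup-norm bound follows by covering $S_X$ with $Ch^{-d}$ such balls.

For part (ii), choose a cube $Q_0\subset S_X$ of side $h/\sqrt d$ having $x$ as a vertex, and identify $x$ with the origin. Let $\mathcal H$ be given by Proposition \ref{prop:low} if $d\ge3$, and let $\mathcal H=\{Q_0\}$ if $d\le2$. Every $K\in\mathcal H$ contains $x$, has diameter at most $h$, and has volume at least $h^d/(2d^{d/2})$.

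All members of $\mathcal H$ contain a common region of volume at least $ch^d$ at distance at least $ch$ from $x$. With probability at least $0.9$, this region contains at least $cm$ sample points and $N(Q_0)\le Cm$. On this event, the average of $g(X_i)$ over each $K\in\mathcal H$ is at least $c_3Lh$, for a constant $c_3>0$. With probability at least $1/3$, we have in addition
\[
\max_{K\in\mathcal H}W(K)/N(K)\ge c\sigma\Phi_d(m).
\]
This follows from Proposition \ref{prop:low} if $d\ge3$, and from the conditional normality of $W(Q_0)$ if $d\le2$. As $g(x)=0$, it suffices to let $\V(x)$ be the member of $\mathcal H$ with the largest average response.

For the deterministic map, choose disjoint small cubes $I_K$, $K\in\mathcal H$, in the lower half of $Q_0$ and within distance $c_3h/2$ of $x$. Set $\V(y)=K$ for $y\in I_K$. Since $g\le c_3Lh/2$ on these cubes, the same lower bound holds for the sup-norm error. In both constructions, every other point is assigned a cube of side $h/\sqrt d$ containing it. \qed

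\subsection*{Proof of Corollary \ref{cor:tree}}

On the event of Lemma \ref{lem:count}, a convex cell with $N(A)\ge k\ge C\log n$ satisfies $n\lambda(A)\asymp N(A)$. Hence $\lambda(A)\ge ck/n$ and $\diam(A)^d\le C\gamma N(A)/n$. Apply Theorem \ref{th:part} with $w=ck/n$. \qed

\subsection*{Proof of Corollary \ref{cor:prt}}

At depth $k$, let $k_i$ be the number of splits along coordinate $i$ on the path to $x$, and let $S_{i,j}$ be the relative position of the $j$-th of them. We may take the $S_{i,j}$, $j\ge1$, independent, and independent of the multinomial vector $(k_i)$. Let $\ell_i(j)$ be the length of side $i$ after its $j$-th split. Then
\[
\log\ell_1(j-1)-\log\ell_1(j)\ge\xi_j:=-\log\max(S_{1,j},1-S_{1,j})>0 .
\]
Fix $t>0$. By Chernoff's method and a union bound, with probability tending to one every block of $\lceil k^{1/4}\rceil$ consecutive variables among $\xi_1,\dots,\xi_k$ has sum greater than $2t$.

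Condition on the $S_{i,j}$ in this event and on $k'=k_1+k_2$. The decreasing function $j\mapsto\log(\ell_1(j)/\ell_2(k'-j))$ takes values in $[-t,t]$ for at most $\lceil k^{1/4}\rceil$ indices $j$. The variable $k_1$ is binomial with parameters $(k',1/2)$, so its atoms are at most $C/\sqrt{k'}$. Since $k'\ge k/d$ with probability tending to one, $|\log(\ell_1(k_1)/\ell_2(k_2))|\to\infty$ in probability. The shape ratio of a rectangle is at least the ratio of any two of its sides, which proves the first claim.

By Theorem \ref{th:nec}(ii), optimality requires $\lambda(\V_n(x))\to0$ in probability, hence depths tending to infinity. It also requires $\gamma(\V_n(x))=O_\PP(1)$, which is then impossible. \qed

\section{Auxiliary results and technical lemmas}\label{s7}

We use the following published results. The constants are universal in (F1), (F2) and (F6), and depend only on $d$ in (F4) and (F5).

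\begin{itemize}
\item[(F1)] \cite{LLS01,HS11} Let $\mathcal A$ have VC dimension at most $v$, and let $q,\delta\in(0,1/2]$. Let $P_n$ be the empirical measure of $n$ independent points with law $P$. If $nq\ge C(v\log(1/q)+\log(1/\delta))$, then with probability at least $1-\delta$, $|P_n(A)-P(A)|\le\frac12\max(P(A),q)$ for all $A\in\mathcal A$.
\item[(F2)] \cite{Hau95} A family of subsets of an $m$-point set with VC dimension at most $v\ge1$ is covered by $(Cm/t)^v$ Hamming balls of radius $t$, for $0<t\le m$.
\item[(F3)] \cite{BEHW89} Intersections of $k$ closed half-spaces of $\RR^d$ have VC dimension at most $2(d+1)k\log_2(3k)$. Ellipsoids, being sublevel sets of quadratic polynomials, form a VC class.
\item[(F4)] (John's theorem and Steiner's formula \cite{Sch14}.) A bounded convex set $A$ of positive volume satisfies $E\subset A\subset E'$ for closed ellipsoids with $\lambda(E')\le(2d)^d\lambda(E)$. If a compact convex set lies in a ball of radius $r$, the $t$-neighborhood of its boundary has volume at most $Ctr^{d-1}$ for $t\le r$. If two compact convex sets are at Hausdorff distance at most $t$, their symmetric difference lies in the $t$-neighborhood of the boundary of either one.
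\item[(F5)] \cite{Bro76} For $d\ge2$ and $0<t\le1$, the nonempty compact convex subsets of the unit ball have a $t$-net for the Hausdorff distance with at most $\exp(Ct^{-(d-1)/2})$ elements.
\item[(F6)] \cite[Chapter 2]{Tal14} Let $(Z_t)$ be a centered Gaussian process. Let $t_1,\dots,t_k$ be at mutual canonical distances at least $a$, and let $H_l$ be a finite nonempty set within distance $\tau$ of $t_l$. Then
\[
\EE\max_{t\in\bigcup_lH_l}Z_t\ge(ca-C\tau)\sqrt{\log k}+\min_l\EE\max_{t\in H_l}Z_t .
\]
\end{itemize}

\begin{lemma}\label{lem:loc}
Let $\mathcal A$ have VC dimension at most $v\ge1$, and let $B$ be a Borel set with $P^X(B)\le\Theta p$, where $\Theta\ge1$. Let $\delta\in(0,1)$ and $\kappa=v\log(e\Theta)+\log(2/\delta)$. There is a universal $C$ such that, if $np\ge C\kappa$, then with probability at least $1-\delta$ every $A\in\mathcal A$ with $A\subset B$ and $P^X(A)\ge p$ satisfies
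\[
N(A)\ge np/4\qquad\text{and}\qquad|W(A)|/N(A)\le C\sigma\sqrt{\kappa/(np)} .
\]
\end{lemma}

\begin{proof}
We may assume $P^X(B)\ge p$. By Chernoff's bounds, $m=N(B)$ lies between $nP^X(B)/2$ and $2nP^X(B)$ with probability at least $1-\delta/3$. Given $m$, the sample points in $B$ are independent with law $P^X(\cdot\mid B)$. Apply (F1) to them with $q=p/(2P^X(B))\in[1/(2\Theta),1/2]$, noting that $mq\ge np/4$. Except with probability $\delta/3$, all the sets considered satisfy $N(A)\ge mP^X(A\mid B)/2\ge np/4$.

Now condition on the covariates. The process $W$ has sub-Gaussian increments for the distance $\sigma\sqrt{N(A\triangle A')}$. Let $\mathcal A_j$ consist of the empty set and the sets $A\in\mathcal A$ with $A\subset B$ and $N(A)\le2^{-j}m$. Dudley's inequality in tail form \cite[Theorem 8.1.6]{Ver18} and (F2) give, with probability at least $1-2^{-j}\delta/6$,
\begin{align*}
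\sup_{\mathcal A_j}|W|&\le C\sigma\Big(\int_0^{\sqrt{2^{-j}m}}\sqrt{v\log(Cm/t^2)}\,dt+\sqrt{2^{-j}m\,(j+\log(2/\delta))}\Big)\\
&\le C\sigma\sqrt{2^{-j}m\,\big(v(j+1)+\log(2/\delta)\big)} .
\end{align*}
Take a union bound over $j\ge0$. Given $A$, choose $j$ with $2^{-j-1}m<N(A)\le2^{-j}m$. Then $2^j\le m/N(A)\le8\Theta$, so $|W(A)|\le C\sigma\sqrt{N(A)\kappa}$.
\end{proof}

\begin{lemma}\label{lem:count}
Assume (X) and $n\ge C$. There is an event $\Omega_n$ of probability at least $1-1/n$, determined by the covariates, on which every convex $A\subset S_X$ of positive volume satisfies $N(A)\le C\max(n\lambda(A),\log n)$. If moreover $n\lambda(A)\ge C\log n$, then $N(A)\ge cn\lambda(A)$ and
\[
\sum_{X_i\in A}\|X_i-x\|\ge cN(A)\diam(A)\qquad\text{for all }x\in A .
\]
The constants depend only on $d,b,M$.
\end{lemma}

\begin{proof}
Apply (F1) to ellipsoids with $q=C\log(n)/n$ and $\delta=1/n$. Both bounds on $N(A)$ follow from the inclusions $E\subset A\subset E'$ of (F4).

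For the last claim, choose $y\in A$ with $\|y-x\|\ge\diam(A)/3$. The convex set $A'=y+(A-y)/6$ is contained in $A$, has volume $6^{-d}\lambda(A)$, and is at distance at least $\diam(A)/6$ from $x$. After enlarging $C$, the bounds just proved give $N(A')\ge cn\lambda(A)\ge cN(A)$.
\end{proof}

Entropy bounds control each term of the next sum separately. Their square summability is what gives the exponent $3/4$.

\begin{lemma}\label{lem:nets}
Let $\mathcal K$ be the class of nonempty compact convex subsets of the unit ball of $\RR^3$. There are finite families $\mathcal N_j\subset\mathcal K$, $j\ge0$, with $\log|\mathcal N_j|\le C4^j$, such that for every $K\in\mathcal K$,
\[
\sum_{j\ge0}\Big(4^j\min_{K'\in\mathcal N_j}\lambda(K\triangle K')\Big)^2\le C .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to distance functions.}
Let $\pi_K$ be the metric projection onto $K$, and let $\phi_K=\dist(\cdot,K)$. Outside $K$, the gradient of $\phi_K$ is $\nu_K(z)=(z-\pi_Kz)/\phi_K(z)$. Both $\pi_K$ and $z\mapsto z-\pi_Kz$ are $1$-Lipschitz. On $\{\|z\|\ge2\}$ we have $\phi_K\ge1$, so $\nu_K$ is $1$-Lipschitz there.

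Let $Q=[-2,2]^3$ and $y\in K'\setminus K$. The ray from $\pi_Ky$ through $y$ meets $\partial Q$ at a point $z$, and $\pi_Kz=\pi_Ky$. Thus $y=\pi_Kz+s\nu_K(z)$ with $s=\phi_K(y)\le2$. Since $y\in K'$,
\[
\phi_{K'}(z)\le\|z-y\|=\phi_K(z)-s .
\]
Hence $K'\setminus K$ is contained in the image of
\[
\{(z,s)\in\partial Q\times[0,2]:\ s\le\phi_K(z)-\phi_{K'}(z)\}
\]
under the map $(z,s)\mapsto\pi_Kz+s\nu_K(z)$. This map is $4$-Lipschitz over each face of $Q$. Exchanging the roles of $K$ and $K'$, we obtain
\begin{equation}\label{eq:dom}
\lambda(K\triangle K')\le64\int_{\partial Q}|\phi_K-\phi_{K'}| .
\end{equation}

\emph{Step 2: embedding in an ellipsoid.}
On the plane of each face, multiply $\phi_K$ by a fixed smooth cutoff equal to $1$ on the face and supported inside the concentric square of side $6$. The periodic extensions of these six functions have second derivatives bounded uniformly in $K$. Collect their real Fourier coefficients in a sequence $t(K)=(t_k)_{k\ge0}$. The block $t_0$ holds the zero frequency, and for $k\ge1$ the block $t_k$ holds the frequencies $\xi\in\mathbb Z^2$ with $2^{k-1}\le\|\xi\|_\infty<2^k$. Block $k$ has dimension at most $C4^k$. After multiplying $t$ by a fixed constant, Parseval's identity and \eqref{eq:dom} give
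\[
\sum_ka_k^2\le1,\quad\text{where }a_k=4^k\|t_k\|,\qquad\text{and}\qquad\lambda(K\triangle K')\le C\|t(K)-t(K')\| .
\]

\emph{Step 3: nets in the ellipsoid.}
Put $\bar a_j=2^{-j}+\sum_k2^{-|j-k|}a_k$. Then $2^{-j}\le\bar a_j\le4$, and $\sum_j\bar a_j^2\le C$ by Young's inequality. Fix $j$, and let $\alpha$ be the power of two in $[\bar a_j,2\bar a_j)$. It takes at most $j+3$ values, and $a_k\le2^{|j-k|}\alpha$ for all $k$.

For $k>j$, replace $t_k$ by $0$. The error is at most $2^{j-k}4^{-j}\alpha$. For $k\le j$, the block $t_k$ lies in the ball of radius $8^{j-k}4^{-j}\alpha$. Replace it by a point of a fixed net of this ball with mesh $2^{k-j}4^{-j}\alpha$ and at most $(3\cdot16^{j-k})^{C4^k}$ elements. The total error is at most $3\cdot4^{-j}\alpha\le6\cdot4^{-j}\bar a_j$. The set $\mathcal T_j$ of all possible approximants satisfies
\[
\log|\mathcal T_j|\le\log(j+3)+C\sum_{k\le j}4^k(1+j-k)\le C4^j .
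\]
For each $\tau\in\mathcal T_j$, choose $K_\tau\in\mathcal K$ minimizing $\|t(K_\tau)-\tau\|$ up to $8^{-j}$, and let $\mathcal N_j=\{K_\tau:\tau\in\mathcal T_j\}$. If $\tau$ is the approximant of $t(K)$, then
\[
\|t(K)-t(K_\tau)\|\le2\|t(K)-\tau\|+8^{-j}\le13\cdot4^{-j}\bar a_j .
\]
The lemma follows from Step 2 and $\sum_j\bar a_j^2\le C$.
\end{proof}

\end{document}
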